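\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Absence of grow-up and finite-time blow-up]
{Absence of grow-up and finite-time blow-up for the four-dimensional
Klein-Gordon-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Klein--Gordon--Schr\"odinger system on $\R^4$ in the energy
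space. Hamano, Kikuchi and Tomioka found a potential well in which radial
solutions either blow up in finite time or are global and unbounded.
We show that the second alternative never occurs, at any energy: every
global radial solution is bounded. The same holds for even solutions with
less than twice the critical mass, for further symmetry classes, and,
without any symmetry, for masses slightly above the critical one.
In all these cases we prove that, below the threshold energy, the sign of
the virial functional decides between finite-time blow-up and global
boundedness. In particular, the standing waves at the threshold are
unstable by finite-time blow-up.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Klein-Gordon-Schr\"odinger system
\begin{equation}\label{kgs}
\begin{cases}
i\p_t u+\Delta u=-2uv & \quad\mbox{in $[0,\infty)\times\R^4$},\\
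\p_t^2v-\Delta v+v=|u|^2 & \quad\mbox{in $[0,\infty)\times\R^4$},
\end{cases}
\end{equation}
in which a complex field $u$ and a real field $v$ are linked by the Yukawa
coupling. Our aim is to decide whether an unbounded solution can exist
globally in time. Such a solution is said to \emph{grow up}.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product
of $L^2(\R^4)$, and set $v_t=\p_tv$, $\vec u=(u,v,v_t)$ and
$X=H^1\times H^1\times L^2$. The virial functional and the energy are
\[
\K(u,v):=\|\nabla u\|^2+\|\nabla v\|^2-2N(u,v),\qquad
N(u,v):=\int_{\R^4}|u|^2v\,dx,
\]
\[
\E(\vec u):=\K(u,v)+\|v\|^2+\|v_t\|^2 .
\]
We first recall the local theory.

\begin{theorem}[{\cite[Theorem 1.1]{HKT}}]\label{thm-lwp}
Each $\vec u_0=(u_0,v_0,v_1)\in X$ generates a unique maximal solution
$\vec u\in C([0,T_{\max}),X)$ of \eqref{kgs}, and $T_{\max}$ is bounded
below in terms of $\|\vec u_0\|_X$. The mass $m:=\|u(t)\|^2$ and the energy
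$E:=\E(\vec u(t))$ do not depend on $t$.
\end{theorem}

In particular, $T_{\max}<\infty$ implies $\|\vec u(t)\|_X\to\infty$ as
$t\uparrow T_{\max}$.

Hamano, Kikuchi and Tomioka \cite{HKT} introduced the critical mass
$m_*\in(0,\infty)$ and, for $m>m_*$, the finite threshold energy
$\E^{\K}(m)$:
\begin{align*}
m_*&:=\inf\{\|u\|^2\colon u,v\in H^1,\ u\ne0,\ \K(u,v)=0\},\\
\E^{\K}(m)&:=\inf\{\|v\|^2\colon u,v\in H^1,\ \|u\|^2=m,\ \K(u,v)=0\}.
\end{align*}
Their main dynamical result \cite[Theorem 1.5]{HKT} states that a
\emph{radial} solution with $m>m_*$, $E<\E^{\K}(m)$ and $\K(u_0,v_0)<0$
either blows up in finite time or grows up.

We next review how this alternative has been resolved for other equations.
For the $L^2$-critical nonlinear Schr\"odinger equation, negative energy
forces finite-time blow-up when the variance is finite (Glassey \cite{Gl}),
when the solution is radial (Ogawa and Tsutsumi \cite{OgTs}), and, in low
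dimensions, when the mass is slightly above that of the ground state
(Merle and Rapha\"el \cite{MR}). Yang \cite{Ya} recently removed all
symmetry and decay assumptions for the three-dimensional cubic equation.
That proof uses the fact that the virial functional controls the kinetic
energy, which fails in $L^2$-critical problems such as \eqref{kgs}.
For a range of nonlinear Klein-Gordon equations, Cazenave \cite{Ca} proved
that all global solutions are bounded; see Ohta and Todorova \cite{OhTo}
for the use of such bounds in the study of strong instability.

For coupled systems, the blow-up or grow-up alternative goes back to
Merle's work \cite{Me} on the Zakharov system. Shi, Zhang, Wang and Wang
\cite{SZWW} studied blow-up for Klein-Gordon-Schr\"odinger systems with
power nonlinearities. Finite-time blow-up of radial negative-energy
solutions was recently obtained by Nguyen and Dinh \cite{ND} for a quadratic
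Schr\"odinger system, and by Liu \cite{Liu} for the Zakharov system in two
and three dimensions. Among these works, \cite{Liu} is the closest to ours
in method.

\subsection{Boundedness of global solutions}
For a subgroup $G$ of $O(4)$, let
\[
\ell(G):=\min_{|x|=1}\#\{gx\colon g\in G\}\in\{1,2,\dots,\infty\}.
\]
We call $\vec u_0$ \emph{$G$-symmetric} if, for each $g\in G$, we have
$v_0\circ g=v_0$, $v_1\circ g=v_1$ and $u_0\circ g=e^{i\vartheta}u_0$ for
some $\vartheta=\vartheta(g)\in\R$. By uniqueness, the flow preserves this
property. We consider data satisfying one of two conditions.
\begin{enumerate}
\item[(S)] $\vec u_0$ is $G$-symmetric and
$0<m<\min\{\ell(G),\,1+\frac34\ell(G)\}\,m_*$.
\item[(M)] $0<m<m_*+\alpha_0$, with no symmetry assumption.
\end{enumerate}
Here $\alpha_0>0$ is an absolute constant, fixed in the course of the
proofs.

\begin{theorem}[Absence of grow-up]\label{thm-bdd}
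Let $\vec u_0\in X$ satisfy \textup{(S)} or \textup{(M)}.
If $T_{\max}=\infty$, then
\[
\sup_{t\ge0}\|\vec u(t)\|_X\le C,
\]
where $C$ depends only on $m$, $E$, $\|\vec u_0\|_X$ and, under
\textup{(S)}, on $G$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] There is no restriction on the energy.
\item[(ii)] If $\ell(G)=\infty$, there is no restriction on the mass
either. This covers all radial data. It also covers data that are only
symmetric under the circle action $x\mapsto e^{i\theta}x$ on
$\R^4=\mathbb C^2$.
\item[(iii)] For $G=\{\pm I\}$, condition (S) covers all even data with
$0<m<2m_*$.
\end{enumerate}
\end{remark}

\subsection{Finite-time blow-up in the potential well}
Our second result strengthens the conclusion of \cite[Theorem 1.5]{HKT}
and weakens its hypothesis.

\begin{theorem}[Dichotomy below the threshold]\label{thm-blow}
Let $\vec u_0\in X$ satisfy \textup{(S)} or \textup{(M)}, with $m>m_*$ and
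$E<\E^{\K}(m)$.
\begin{enumerate}
\item[(i)] If $\K(u_0,v_0)<0$, then $T_{\max}<\infty$.
\item[(ii)] If $\K(u_0,v_0)\ge0$, then $T_{\max}=\infty$ and the solution
is bounded in $X$.
\end{enumerate}
The same statements hold in the negative time direction.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] In particular, all data in the nonempty open set
$\{E<0,\ m<m_*+\alpha_0\}\subset X$ blow up in finite time. This is the
counterpart for \eqref{kgs} of the blow-up criterion in \cite{MR}.
\item[(ii)] The constant $\alpha_0$ comes from a compactness argument.
We do not claim that the mass bounds in (S) and (M) are optimal, and we do
not treat data of large mass without symmetry.
\end{enumerate}
\end{remark}

For $m>m_*$, \cite[Theorem 1.2]{HKT} provides a positive radial minimizer
$(\varphi,\psi)$ of $\E^{\K}(m)$ and $\omega>0$ such that
$(e^{i\omega t}\varphi,\psi)$ solves \eqref{kgs}. The instability proved in
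\cite[Theorem 1.6]{HKT} allows grow-up, which we can now exclude.

\begin{theorem}[Instability by finite-time blow-up]\label{thm-inst}
For every $m>m_*$, each neighborhood of $(\varphi,\psi,0)$ in $X$ contains
radial data whose solution blows up in finite time in both time directions.
\end{theorem}

We briefly describe the proofs. The localized virial functional is that of
\cite{HKT}, with a different multiplier. From Liu \cite{Liu} we take the
multiplier $x/\sqrt{1+|x|^2/R^2}$ and the idea of shrinking $R$ to zero at
a constant speed. Absorbing the nonlinear error into the kinetic defect of
the multiplier goes back to \cite{OgTs}; see also \cite{ND}.

Three further ingredients are needed. First, the virial identity for
\eqref{kgs} has an error $R^{-2}\|v\|^2$. No conservation law bounds it, and
as $R\to0$ it scales like the main term. We control it by a power-saving
estimate on $\|v\|$ (Lemma \ref{lem-growth}). Second, at arbitrary energy
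the virial argument only bounds time averages of $\|v\|^2+\|v_t\|^2$. We
turn this into a bound in $X$ by using that $|x|^{-2}$ is not locally square
integrable on $\R^4$. Third, to leave the radial class we prove a weighted
Gagliardo-Nirenberg inequality, and we choose a moving center whose velocity
pairs with the wave momentum with the favorable sign, up to a small error.

The plan of the paper is the following. Section \ref{sec-gn} collects the
Gagliardo-Nirenberg inequalities. The center is constructed in Section
\ref{sec-center}, and the virial estimate is derived in Section
\ref{sec-virial}. Theorem \ref{thm-bdd} is proved in Section \ref{sec-bdd},
and Theorems \ref{thm-blow} and \ref{thm-inst} in Section \ref{sec-well}.
A compactness lemma is postponed to Appendix \ref{sec-app}.

\section{Gagliardo-Nirenberg inequalities}\label{sec-gn}
This section gives the sharp inequality attached to $m_*$ and two localized
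versions of it. Throughout the paper, $\beta:=\|u\|^2/m_*$, and the mass of
a set is the integral of $|u|^2$ over it.

\begin{lemma}
For $u\in H^1$ and $v\in\dot H^1$,
\begin{gather}
\int|u|^2|v|\le m_*^{-1/2}\|u\|\|\nabla u\|\|\nabla v\|,\label{gn}\\
\|\nabla v\|^2-\K(u,v)=2N(u,v)-\|\nabla u\|^2\le\beta\|\nabla v\|^2 .
\label{gn2}
\end{gather}
If $\K(u,v)\le\|\nabla v\|^2$, then
\begin{equation}\label{gn3}
\|\nabla u\|\le2\sqrt\beta\,\|\nabla v\|,\qquad
\int|u|^2|v|\le2\beta\|\nabla v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{gn} we may assume $0\le v\in H^1$ and $N>0$. Multiplying $u$ and
$v$ by positive constants, we arrange $\|\nabla u\|^2=\|\nabla v\|^2=N$.
Then $\K=0$, so $\|u\|^2\ge m_*$, which is \eqref{gn}. The other statements
follow from $\int|u|^2|v|\le\sqrt\beta\|\nabla u\|\|\nabla v\|$.
\end{proof}

The next lemma is a version of the usual $L^2$-concentration property
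(cf.\ \cite{MT}).

\begin{lemma}\label{lem-conc}
Let $m>0$ and $0<\mu<m_*$. There exist $\e\in(0,1)$ and $A>0$ such that, if
$u,v\in H^1$, $\|u\|^2=m$ and $\K(u,v)\le\e\|\nabla v\|^2$, then some ball
of radius $A(1+\|v\|)/\|\nabla v\|$ has mass greater than $\mu$.
\end{lemma}

\begin{proof}
Take $\eta>0$ with $\theta:=(1+\eta)^2\sqrt{\mu/m_*}<1$, and a radial
function
\begin{equation}\label{chi}
\chi\in C_c^\infty(B(0,1)),\qquad 0\le\chi\le1,\qquad
\int\chi^2<(1+\eta)\int\chi^3 .
\end{equation}
Suppose that every ball of radius $r$ has mass at most $\mu$, and put
$\chi_\xi=\chi((\cdot-\xi)/r)$. Applying \eqref{gn} to
$(\chi_\xi u,\chi_\xi v)$ gives
\[
2\int\chi_\xi^3|u|^2|v|\le(1+\eta)\sqrt{\frac\mu{m_*}}
\int\chi_\xi^2(|\nabla u|^2+|\nabla v|^2)
+\frac{C}{r^2}\int_{B(\xi,r)}(|u|^2+v^2).
\]
Integration in $\xi$ yields
$\K\ge(1-\theta)\|\nabla v\|^2-Cr^{-2}(m+\|v\|^2)$. For $\e=(1-\theta)/2$,
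this forces $r\le C(1+\|v\|)/\|\nabla v\|$. Here $v\ne0$ because
$\K(u,0)>0$.
\end{proof}

We now introduce the weights. For $z\in\R^4$, put $q=(1+|z|^2)^{-1/2}$ and
\[
F(z):=qz,\qquad w(z):=|F|^2=1-q^2,\qquad
\Gamma(z):=I-\nabla F=(1-q)I+q^3z\otimes z .
\]
The matrix $\Gamma$ has the eigenvalues $1-q$ (three times) and $1-q^3$.
Hence
\begin{equation}\label{weight}
\tfrac12wI\le\Gamma\le\tfrac32wI,\qquad w\le\min\{1,|z|^2\},\qquad
|z||\nabla\Gamma|\le Cw .
\end{equation}
With $s=1+q+q^2\in[1,3]$, we also have, for $z\neq0$,
\begin{equation}\label{aniso}
\frac{\tr\Gamma}{4(\det\Gamma)^{1/4}}=\frac{3+s}{4s^{1/4}}
\le\gamma:=\frac{3^{3/4}}2,\qquad
\theta_0:=\gamma\sqrt{\frac34}=\Big(\frac{243}{256}\Big)^{1/4}<1 .
\end{equation}
Given $y\in\R^4$ and $R>0$, the weights are evaluated at $z=(x-y)/R$, and
\[
\D:=\int\big(|\Gamma^{1/2}\nabla u|^2+|\Gamma^{1/2}\nabla v|^2\big)\,dx .
\]

\begin{lemma}[Weighted inequality]\label{lem-wgn}
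There is an absolute constant $c_0\in(0,1)$ with the following property.
Let $u,v\in H^1$ and $\kappa,\rho>0$, and assume that
\begin{equation}\label{small}
\int_{B(\xi,\kappa|\xi-y|)}|u|^2\le\frac34m_*\qquad
\mbox{whenever $|\xi-y|\ge\rho$}.
\end{equation}
Then, for all $R>0$,
\[
\int(\tr\Gamma)|u|^2|v|\le2(1-c_0)\D
+\frac{C_\kappa}{R^2}\Big(\|u\|^2+\|v\|^2+\rho^2\int|u|^2|v|\Big).
\]
\end{lemma}

\begin{proof}
We may take $y=0$. Fix $\eta>0$ with $1-c_0:=\theta_0(1+\eta)^4<1$, and
$\chi$ as in \eqref{chi}. For $\xi\ne0$ put
\[
B_\xi=B(\xi,\kappa|\xi|),\quad
\chi_\xi(x)=\chi\Big(\frac{x-\xi}{\kappa|\xi|}\Big),\quad
\Gamma_\xi=\Gamma(\xi/R),\quad
d\pi(\xi)=\frac{d\xi}{(\kappa|\xi|)^4}.
\]
By scaling and rotation invariance, $b_p:=\int\chi_\xi(x)^p\,d\pi(\xi)$ does
not depend on $x\ne0$, and $b_p\to\int\chi^p$ as $\kappa\to0$. Decreasing
$\kappa$ preserves \eqref{small}. We may therefore assume that
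$\kappa\le1/2$, that $b_2\le(1+\eta)b_3$ and, by \eqref{weight}, that
\begin{equation}\label{freeze}
(1+\eta)^{-1}\Gamma_\xi\le\Gamma\le(1+\eta)\Gamma_\xi
\qquad\mbox{on $B_\xi$}.
\end{equation}

The substitution $x=\Gamma_\xi^{1/2}x'$ turns \eqref{gn} into
\[
\int|f|^2|g|\le m_*^{-1/2}(\det\Gamma_\xi)^{-1/4}\|f\|
\|\Gamma_\xi^{1/2}\nabla f\|\|\Gamma_\xi^{1/2}\nabla g\| .
\]
When $\|f\|^2\le\frac34m_*$, this and \eqref{aniso} give
\[
\tr\Gamma_\xi\int|f|^2|g|\le2\theta_0
\big(\|\Gamma_\xi^{1/2}\nabla f\|^2+\|\Gamma_\xi^{1/2}\nabla g\|^2\big).
\]
For $|\xi|\ge\rho$ we take $f=\chi_\xi u$ and $g=\chi_\xi v$. Since
$w(\xi/R)\le|\xi|^2/R^2$, we have
$|\Gamma_\xi^{1/2}\nabla\chi_\xi|\le C_\kappa/R$. Using \eqref{freeze} twice
and Young's inequality once, we obtain
\begin{align*}
\int\chi_\xi^3(\tr\Gamma)|u|^2|v|
&\le2\theta_0(1+\eta)^3\int\chi_\xi^2
\big(|\Gamma^{1/2}\nabla u|^2+|\Gamma^{1/2}\nabla v|^2\big)\\
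&\quad+\frac{C_\kappa}{R^2}\int_{B_\xi}(|u|^2+v^2).
\end{align*}
We integrate over $|\xi|\ge\rho$ against $d\pi$ and divide by $b_3$. The
$\pi$-measure of $\{\xi\colon x\in B_\xi\}$ is bounded uniformly in $x$, and
this set lies in $\{|\xi|\ge\rho\}$ if $|x|\ge2\rho$. Thus
\[
\int_{|x|\ge2\rho}(\tr\Gamma)|u|^2|v|
\le2(1-c_0)\D+C_\kappa R^{-2}(\|u\|^2+\|v\|^2).
\]
On $\{|x|\le2\rho\}$ we use $\tr\Gamma\le6w\le24\rho^2/R^2$.
\end{proof}

\section{The center of concentration}\label{sec-center}
In this section we find a path $y(t)$ along which \eqref{small} holds.
Under (M) we need the following compactness statement, in the spirit of
Weinstein \cite{We}. It is proved in Appendix \ref{sec-app}.

\begin{lemma}\label{lem-cpt}
There exist smooth, positive, radially non-increasing functions
$\Phi\in H^1$ and $\Psi\in\dot H^1$, with $\|\Phi\|^2=m_*$ and
$\|\nabla\Psi\|=1$, such that the following holds. For every $\sigma>0$
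there is $\alpha\in(0,1)$ such that, if $u,v\in H^1$ satisfy
\[
0<\|u\|^2\le m_*+\alpha,\qquad \K(u,v)\le\alpha\|\nabla v\|^2,
\]
then $\|v\|\ge1/\sigma$ and, with $\lambda:=(\|\nabla v\|^2-\K(u,v))^{1/2}$
and some $x_0\in\R^4$,
\[
\big\|\lambda^{-2}|u|(x_0+\cdot/\lambda)-\Phi\big\|
+\big\|\lambda^{-2}v(x_0+\cdot/\lambda)-\Psi\big\|_{\dot H^1}\le\sigma .
\]
\end{lemma}

For a solution of \eqref{kgs}, the embedding $H^1\subset L^4$ shows that
$|u|^2$ and $uv$ are continuous in time with values in $L^2$. The energy
identity for the linear Klein-Gordon equation therefore gives
\begin{equation}\label{kg-energy}
\frac d{dt}\big(\|\nabla v\|^2+\|v\|^2+\|v_t\|^2\big)=2\int|u|^2v_t,
\qquad \Big|\int|u|^2v_t\Big|\le C\|\nabla u\|^2\|v_t\|.
\end{equation}

\begin{proposition}\label{prop-center}
Assume \textup{(S)} or \textup{(M)}. There exist $\e_1,\kappa\in(0,1)$ and
$A>0$, depending only on $m$ and $G$, with the following property. If
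$\K(u,v)\le\e_1\|\nabla v\|^2$ on a time interval $J$, then there is
$y\in C^1(J,\R^4)$ such that on $J$, with
$\rho:=A(1+\|v\|)/\|\nabla v\|$,
\begin{enumerate}
\item[(i)] the ball $B(y,\rho)$ has mass at least $m_*/2$;
\item[(ii)] condition \eqref{small} holds;
\item[(iii)] $|\dot y|\le5\|v_t\|/\|\nabla v\|$ and
$\dot y\cdot\int v_t\nabla v\le\frac18\|v_t\|^2$.
\end{enumerate}
Under \textup{(S)} we can take $y\equiv0$.
\end{proposition}

\begin{proof}
\emph{Case} (S). Choose an integer $k\le\ell(G)$ and $\mu\in[m_*/2,m_*)$
such that
\[
k\mu>m,\qquad m-\mu\le\tfrac34km_* .
\]
By compactness of the unit sphere, there is $\kappa\in(0,1/2)$ such that
every $x\ne0$ has $k$ images under $G$ at mutual distances greater than
$2\kappa|x|$. Let $\e_1$ be the constant $\e$ of Lemma \ref{lem-conc}, and
let $B(x_0,r)$ be the ball given there at a fixed time.

If $\kappa|x_0|\ge r$, this ball has $k$ disjoint images, contradicting
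$k\mu>m$. So $B(0,r')$ has mass greater than $\mu$, where
$r'=(1+\kappa^{-1})r$. If $|\xi|\ge2r'$, then $B(\xi,\kappa|\xi|)$ has $k$
disjoint images outside $B(0,r')$, and its mass is at most
$(m-\mu)/k\le\frac34m_*$. We take $y=0$ and $\rho=2r'$.

\emph{Case} (M). Let $\eta>0$ be a small absolute constant. Truncating
$\Psi$, we find a radially non-increasing $\Theta\in C_c^\infty$ with
$\|\nabla(\Theta-\Psi)\|\le\eta$. The function $\Psi*\Theta$ is radially
non-increasing, and its Hessian at the origin is
$-\frac14(\nabla\Psi,\nabla\Theta)I<0$. The map $V\mapsto V*\Theta$ is
continuous from $\dot H^1$ to $C^2_b$. Hence, for $V$ near $\Psi$ in
$\dot H^1$, the function $V*\Theta$ has exactly one global maximum point.
This point is non-degenerate, depends continuously on $V$, and equals $0$
for $V=\Psi$.

We apply Lemma \ref{lem-cpt} with a small $\sigma$, put $\e_1=\alpha$, and
require $\alpha_0\le\min\{\alpha,m_*/4\}$. Along the solution,
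$\lambda^2=\|\nabla v\|^2+\|v\|^2+\|v_t\|^2-E$. By \eqref{kg-energy} and
\eqref{gn3}, $\lambda$ is $C^1$ on $J$, and
$|\dot\lambda|\le C\lambda\|v_t\|$ with an absolute constant $C$.
Let $y(t)$ be the maximum point of
\[
y\mapsto\int v(t,x)\,\lambda^2\Theta(\lambda(x-y))\,dx .
\]
Since $v\in C(J,H^1)\cap C^1(J,L^2)$, the implicit function theorem gives
$y\in C^1(J)$. Put
\[
(U,V,W):=\lambda^{-2}(u,v,v_t)(t,y+\cdot/\lambda).
\]
Then $(V,\p_j\Theta)=0$ for $1\le j\le4$, and $\|W\|=\|v_t\|$. By the
continuity of translations, $\||U|-\Phi\|+\|\nabla(V-\Psi)\|$ is as small as
we wish if $\sigma$ is small. In particular, we may assume that it is at
most $\eta$, so that $\|\nabla v\|/\lambda=\|\nabla V\|=1+O(\eta)$.

For some absolute $A_1$, the ball $B(y,A_1/\lambda)$ has mass at least
$m_*/2$. Its complement then has mass at most $\frac34m_*$. This gives (i)
and (ii) with $\kappa=1/2$ and $A=4A_1$.

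Differentiating $(V,\p_j\Theta)=0$ in time, we obtain
\[
(W,\p_j\Theta)+\frac{\dot\lambda}\lambda
\big(V,(2+z\cdot\nabla)\p_j\Theta\big)
+\lambda\sum_{k=1}^4\dot y_k(\p_kV,\p_j\Theta)=0 .
\]
The second inner product vanishes by parity when $V=\Psi$, so its modulus is
at most $\eta$ if $\sigma$ is small. Moreover,
$(\p_kV,\p_j\Theta)=\frac14\delta_{jk}+O(\eta)$. With
$p:=\int W\nabla V=\lambda^{-1}\int v_t\nabla v$, we conclude that
\[
\lambda\dot y=-4p+O(\eta\|v_t\|),\qquad |p|\le(1+\eta)\|v_t\|,
\]
with absolute implicit constants. Hence
$\dot y\cdot\int v_t\nabla v=-4|p|^2+O(\eta\|v_t\|^2)$, and (iii) holds for
small $\eta$.
\end{proof}

\section{A virial estimate with moving center and radius}\label{sec-virial}
From now on $\vec u$ is a solution satisfying (S) or (M). Unless stated
otherwise, constants depend only on $m$, $E$, $\|\vec u_0\|_X$ and $G$.
We put
\[
h(t):=1+\|v\|^2+\|v_t\|^2=1+E-\K,\qquad
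Z(t):=\big(\|\nabla v\|^2+h\big)^{1/2}.
\]
Since $\|\nabla u\|^2\le E+2\sqrt\beta\|\nabla u\|\|\nabla v\|$, we see from
\eqref{kg-energy} that
\begin{equation}\label{logZ}
\|\vec u\|_X\le CZ,\qquad |(\log Z)'|\le C\|v_t\| .
\end{equation}

For a real vector field $a$, let $\Lambda_a:=2a\cdot\nabla+\dv a$ and
\[
I[a]:=\im\int\bar u\,a\cdot\nabla u-\int v_t\,\Lambda_av .
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{I-bound}
|I[a]|\le\sqrt m\,\||a|\nabla u\|+2\|v_t\|\||a|\nabla v\|
+\|\dv a\|_{L^\infty}\|v\|\|v_t\| .
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 5.5]{HKT}}]\label{lem-id}
If $a\in C^1(J,C_b^3(\R^4,\R^4))$, then $I[a]\in C^1(J)$ and
\begin{align*}
\frac d{dt}I[a]&=2\re\sum_{j,k}\int\p_ja_k
(\p_ju\,\p_k\bar u+\p_jv\,\p_kv)-\int(\dv a)|u|^2v\\
&\quad-\frac12\int(\Delta\dv a)(|u|^2+v^2)+I[\p_ta].
\end{align*}
\end{lemma}

\begin{proof}
The operator $\Lambda_a$ is skew-symmetric. Hence, formally,
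\[
\frac d{dt}I[a]-I[\p_ta]
=\re(-\Delta u-2uv,\Lambda_au)+(-\Delta v-|u|^2,\Lambda_av).
\]
Integration by parts gives
\begin{gather*}
\re(-\Delta f,\Lambda_af)=2\re\sum_{j,k}\int\p_ja_k\,\p_jf\,\p_k\bar f
-\frac12\int(\Delta\dv a)|f|^2,\\
\re(2uv,\Lambda_au)+(|u|^2,\Lambda_av)=\int(\dv a)|u|^2v .
\end{gather*}
To justify the computation, we mollify both equations in $x$, treat $uv$ and
$|u|^2$ as given sources, use the first of these two formulas, and integrate
in time. Every term then passes to the limit, because the sources belong to
$C(J,L^2)$ and $\Lambda_a\colon H^1\to L^2$ is bounded.
\end{proof}

Let $J$ and $y$ be as in Proposition \ref{prop-center}. For a positive $C^1$
function $R(t)$ on a subinterval of $J$, we define
\[
Y(t):=-I[a],\qquad a(t,x):=R(t)F\Big(\frac{x-y(t)}{R(t)}\Big).
\]
We also write $P(u):=\im\int\bar u\nabla u$.

\begin{lemma}\label{lem-vir}
There are absolute constants $\eta_0\in(0,1)$ and $C_1>0$ such that, if
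$|\dot R|\le\eta_0$ and $|\dot y|\le\eta_0$, then
\begin{gather}
Y'\ge-2\K-\tfrac12\|v_t\|^2+c_0\D-CR^{-2}(1+\|v\|^2)-\Q,\label{vir1}\\
|Y|/R\le C\big(h+\D+R^{-2}\|v\|^2\big),\label{vir2}
\end{gather}
where $\Q:=C_1m(|\dot R|^2+|\dot y|^2)+|\dot y||P(u)|$. The constants do not
depend on $J$ or $R$.
\end{lemma}

\begin{proof}
We have $\nabla a=I-\Gamma$. Since $F-z\cdot\nabla F=wF$, we also have
\[
\p_ta=-\dot y+b,\qquad b:=\dot R\,wF+\Gamma\dot y .
\]
Lemma \ref{lem-id} therefore reads
\begin{align*}
Y'&=-2\K+2\D-\int(\tr\Gamma)|u|^2v+\frac12\int(\Delta\dv a)(|u|^2+v^2)\\
&\quad+\dot y\cdot P(u)-2\dot y\cdot\int v_t\nabla v-I[b].
\end{align*}
Here $|\Delta\dv a|\le CR^{-2}$. By \eqref{gn3},
$\rho^2\int|u|^2|v|\le C(1+\|v\|^2)$. So Lemma \ref{lem-wgn} gives
\[
2\D-\int(\tr\Gamma)|u|^2v\ge2c_0\D-CR^{-2}(1+\|v\|^2).
\]
Proposition \ref{prop-center} (iii) gives
$-2\dot y\cdot\int v_t\nabla v\ge-\frac14\|v_t\|^2$.

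Put $s=|\dot R|+|\dot y|$. Then $|b|\le\frac32s\sqrt w$ and
$|\dv b|\le Cs/R$. By \eqref{weight} and \eqref{I-bound}, with absolute
constants,
\begin{align*}
|I[b]|&\le Cs\big(\sqrt{m\D}+\|v_t\|\sqrt\D+R^{-1}\|v\|\|v_t\|\big)\\
&\le c_0\D+R^{-2}\|v\|^2+C's^2(m+\|v_t\|^2).
\end{align*}
Choosing $\eta_0$ with $4C'\eta_0^2\le1/4$ proves \eqref{vir1}. Finally,
\eqref{vir2} follows from \eqref{I-bound}, since $|a|=R\sqrt w$ and
$|\dv a|\le4$.
\end{proof}

We say that the \emph{virial estimate holds on $J$}, with constants
$c_1,C_2,\nu_0>0$ and $C_0\ge0$, if
\begin{equation}\label{V}
Y'\ge c_1\Big(h+\frac{|Y|}R\Big)-\frac{C_2}{R^2}(1+\|v\|^2)-C_0
\end{equation}
for every positive $C^1$ function $R$ on a subinterval of $J$ with
$|\dot R|\le\nu_0$. In that case we put $R_0:=(2C_2/c_1)^{1/2}$, and denote
by $Y_0$ the function $Y$ for $R\equiv R_0$. It satisfies
\begin{equation}\label{V0}
Y_0'\ge\frac{c_1}2h+\frac{c_1}{R_0}|Y_0|-C_0 .
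\end{equation}

\begin{lemma}\label{lem-large}
There is $Z_0>Z(0)$ such that, on every interval $J$ where $Z\ge Z_0$, we
have $Z\le C\|\nabla v\|$, Proposition \ref{prop-center} applies, and the
virial estimate holds with constants independent of $J$.
\end{lemma}

\begin{proof}
By \eqref{gn2}, $Z^2\le\beta\|\nabla v\|^2+1+E$. For large $Z_0$ this gives
$Z^2\le2\beta\|\nabla v\|^2$ and $\K\le E\le\e_1\|\nabla v\|^2$ on $J$.
Under (S), $\dot y=0$. Under (M), we use
$\|v_t\|^2\le E-\K\le E+(\beta-1)\|\nabla v\|^2$ to get
\[
|\dot y|^2\le25\Big(\frac{\alpha_0}{m_*}+\frac{|E|}{\|\nabla v\|^2}\Big)
\le\eta_0^2,
\]
provided that $\alpha_0\le m_*\eta_0^2/50$ and $Z_0$ is large.

By \eqref{gn3}, $|P(u)|\le C\|\nabla v\|$. Hence
$\Q\le C(1+\|v_t\|)\le C+\frac12\|v_t\|^2$. Since $-2\K=2h-2-2E$,
\eqref{vir1} becomes
\[
Y'\ge h+c_0\D-CR^{-2}(1+\|v\|^2)-C .
\]
Together with \eqref{vir2}, this is \eqref{V}.
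\end{proof}

\section{Boundedness of global solutions}\label{sec-bdd}
Throughout this section $T_{\max}=\infty$, and $H(t):=1+\int_0^th(s)\,ds$.

\subsection{Growth of the $L^2$-norm of $v$}
Fix $0\le\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. For $t\ge1$ and
$L\ge1$, consider the time averages
\[
v_L:=\int L\zeta(L(t-s))v(s)\,ds,\qquad
f_L:=\int L\zeta(L(t-s))|u(s)|^2\,ds .
\]
Averaging the second equation of \eqref{kgs} and integrating by parts once
in time, we find
\begin{equation}\label{avg}
(1-\Delta)v_L=f_L-g_L,\qquad
\|g_L\|\le CL^2\int_{t-1/L}^t\|v_t(s)\|\,ds,
\end{equation}
where $g_L=\int L^2\zeta'(L(t-s))v_t(s)\,ds$.

\begin{lemma}\label{lem-growth}
For $t\ge1$, we have $1+\|v(t)\|^2\le Ct^2H(t)^{2/3}$.
\end{lemma}

\begin{proof}
Write $H=H(t)$, and let $\Pi$ be the Fourier projection onto
$\{|\xi|\le L\}$. The Fourier transform of $|u|^2$ is bounded by $Cm$.
Hence $\|\Pi(1-\Delta)^{-1/2}|u|^2\|\le CL$, and Duhamel's formula gives
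\begin{equation}\label{low}
\|\Pi v(t)\|\le CtL .
\end{equation}
For $s\le t$, we split the frequencies at $|\xi|=Z(s)$ and use \eqref{logZ}:
\begin{align*}
\|(1-\Delta)^{-1}|u(s)|^2\|^2
&\le C\int_{|\xi|\le Z(s)}\frac{d\xi}{(1+|\xi|^2)^2}
+\frac{\|u(s)\|_{L^4}^4}{Z(s)^4}\\
&\le C(1+\log Z(s))\le C\sqrt{tH}.
\end{align*}
The same bound holds for $\|(1-\Delta)^{-1}f_L\|^2$. By \eqref{avg},
\[
\|v(t)-v_L\|+\|(1-\Pi)(1-\Delta)^{-1}g_L\|
\le C\int_{t-1/L}^t\|v_t\|\,ds\le C\sqrt{H/L}.
\]
Combining these estimates with \eqref{avg} and \eqref{low}, we get
\[
\|v(t)\|^2\le C\big(t^2L^2+H/L+\sqrt{tH}\big).
\]
The choice $L=H^{1/3}$ gives the result.
\end{proof}

\subsection{Shrinking the radius}
The next argument adapts \cite[Section 4]{Liu}. It closes because the
exponent $2/3$ in Lemma \ref{lem-growth} is less than one.

\begin{proposition}\label{prop-shrink}
If the virial estimate holds on $[t_*,\infty)$, then
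$Y_0\le2C_0R_0/c_1$ on $[t_*,\infty)$.
\end{proposition}

\begin{proof}
Suppose that $Y_0>2C_0R_0/c_1$ at some time. By \eqref{V0}, this inequality
persists, and from then on $Y_0'\ge\frac{c_1}2(h+Y_0/R_0)$. Thus $Y_0$ grows
at least exponentially, and $Y_0-\frac{c_1}2H\to\infty$.

Let $\nu=\min\{\nu_0,c_1/8\}$. For a large $t_0\geq1$, put
\[
t_1:=t_0+R_0/\nu,\qquad R(t):=\nu(t_1-t)\quad(t_0\le t<t_1),
\]
so that $Y(t_0)=Y_0(t_0)$. At times when $Y\ge\frac{c_1}2H$, Lemma
\ref{lem-growth} and $R\le R_0$ give
\begin{equation}\label{err}
\frac{C_2}{R^2}(1+\|v\|^2)+C_0\le C_3t_1^2\frac{Y^{2/3}}{R^2}
=\frac{C_3t_1^2}{(R^3Y)^{1/3}}\cdot\frac YR,
\end{equation}
with $C_3$ independent of $t_0$. By the growth of $Y_0$, we can fix $t_0$ so
large that
\begin{equation}\label{boot}
Y>\frac{c_1}2H,\qquad R^3Y>\Big(\frac{2C_3t_1^2}{c_1}\Big)^3
\end{equation}
at $t=t_0$. As long as \eqref{boot} holds, \eqref{V} and \eqref{err} give
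$Y'\ge c_1h+\frac{c_1}{2}Y/R$, and therefore
\[
\Big(Y-\frac{c_1}2H\Big)'>0,\qquad
(R^3Y)'\ge\Big(\frac{c_1}2-3\nu\Big)R^2Y>0 .
\]
So \eqref{boot} holds on all of $[t_0,t_1)$, and $Y(t)\to\infty$ as
$t\uparrow t_1$. But $\vec u$ is bounded in $X$ on $[t_0,t_1]$, so $Y$ is
bounded by \eqref{I-bound}. This is a contradiction.
\end{proof}

With these preparations we can prove the first main result.

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
Let $J=(t_-,t_+)$ be a connected component of $\{t\ge0\colon Z(t)>Z_0\}$.
Then $Z=Z_0$ at each finite endpoint, and Lemma \ref{lem-large} applies on
the closure of $J$. The constants below do not depend on $J$.

\emph{Step 1: the virial is bounded.} By \eqref{I-bound} and \eqref{logZ},
$|Y_0|\le C_4Z^2$. We claim that
\[
|Y_0|\le M_0:=\max\{C_4Z_0^2,\,2C_0R_0/c_1\}\qquad\mbox{on $J$}.
\]
This holds at the finite endpoints, and $Y_0'>0$ whenever $|Y_0|\ge M_0$, by
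\eqref{V0}. The lower bound follows, and so does the upper bound if
$t_+<\infty$. If $t_+=\infty$, the upper bound follows from Proposition
\ref{prop-shrink}.

Integrating \eqref{V0}, we obtain
\begin{equation}\label{unit}
\int_{J'}h\,dt\le M_1\qquad
\mbox{for every interval $J'\subset J$ of length at most $1$}.
\end{equation}
By \eqref{logZ}, the oscillation of $\log Z$ on such an interval is at most
a constant $M_2$.

\emph{Step 2: the norm is bounded.} Let $t\in J$ satisfy
$Z(t)>e^{M_2}Z_0$. Then $[t,t+1]\subset J$. For $s\in[t,t+1]$, we have
$\|v(s)\|\le C$ by \eqref{unit}, and $\|\nabla v(s)\|\ge cZ(t)$.
Proposition \ref{prop-center} and \eqref{unit} now give
\[
\rho(s)+|y(s)-y(t)|\le r:=C/Z(t).
\]
Let $f$ be the average $f_L$ with $L=1$, taken at time $t+1$. By Proposition
\ref{prop-center} (i), $\int_{B(y(t),r)}f\ge m_*/2$. The kernel of
$(1-\Delta)^{-1}$ is positive, and it is at least $c|x|^{-2}$ for
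$|x|\le2$. Since $f\ge0$, it follows that
\[
(1-\Delta)^{-1}f(x)\ge c|x-y(t)|^{-2}\qquad
\mbox{for $r\le|x-y(t)|\le1$}.
\]
Hence $\|(1-\Delta)^{-1}f\|^2\ge c\log(1/r)$. On the other hand,
\eqref{avg} and \eqref{unit} give $\|(1-\Delta)^{-1}f\|\le C$. Therefore
$Z(t)\le C$, and the theorem follows from \eqref{logZ}.
\end{proof}

\section{Blow-up in the potential well}\label{sec-well}
In the potential well we have to obtain \eqref{V} with $C_0=0$, however close
$E$ is to the threshold. When the center moves, this requires a bound on the
momentum. The first assertion of the next lemma is \cite[Lemma 2.4]{HKT}.
The second is obtained by multiplying $u$ by a phase, as in Banica
\cite{Ba}.

\begin{lemma}\label{lem-var}
Let $u,v\in H^1$ satisfy $\|u\|^2=m>m_*$ and $\K(u,v)<0$. Then
$\|v\|^2>\E^{\K}(m)$ and
\[
|\K(u,v)|+\frac{|P(u)|^2}m
\le4\beta\|\nabla v\|^2\,\frac{\|v\|^2-\E^{\K}(m)}{\|v\|^2}.
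\]
\end{lemma}

\begin{proof}
Since $\K(u,0)>0$, we have $\K(u,\tau v)=0$ for some $\tau\in(0,1)$. This
gives the first assertion.

Put $\tilde u=e^{-ix\cdot P(u)/m}u$ and
$\theta=\E^{\K}(m)^{1/2}/\|v\|<1$. Then
$\|\nabla\tilde u\|^2=\|\nabla u\|^2-|P(u)|^2/m$. The first assertion rules
out $\K(\tilde u,\theta v)<0$, so
\[
0\le\K(\tilde u,\theta v)\le\K(u,v)-\frac{|P(u)|^2}m+2(1-\theta)N(u,v).
\]
It remains to use $1-\theta\le1-\theta^2$ and \eqref{gn3}.
\end{proof}

If $E<\E^{\K}(m)$, then $\K(u(t),v(t))$ never vanishes, since otherwise
$E\ge\|v(t)\|^2\ge\E^{\K}(m)$. Thus its sign is preserved by the flow, as
observed in \cite[Lemma 5.2]{HKT}.

\begin{lemma}\label{lem-well}
Under the assumptions of Theorem \ref{thm-blow} \textup{(i)}, the virial
estimate holds on $[0,T_{\max})$ with $C_0=0$.
\end{lemma}

\begin{proof}
Since $\K<0$ at all times, Proposition \ref{prop-center} applies on
$[0,T_{\max})$. From $|\K|=\|v\|^2+\|v_t\|^2-E$ and
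$\|v\|^2>\E^{\K}(m)>E$, we get
\begin{equation}\label{trap}
|\K|\ge\|v_t\|^2,\qquad|\K|\ge\|v\|^2-\E^{\K}(m),\qquad|\K|\ge\delta h,
\end{equation}
where $\delta:=\min\{1,(\E^{\K}(m)-E)/(1+\E^{\K}(m))\}>0$.

We claim that
\begin{equation}\label{ydot}
|\dot y|\le\eta_0,\qquad
C_1m|\dot y|^2+|\dot y||P(u)|\le\tfrac14|\K| .
\end{equation}
This is trivial under (S). Under (M), Proposition \ref{prop-center} (iii),
\eqref{trap} and \eqref{gn2} give
\[
|\dot y|^2\le\frac{25|\K|}{\|\nabla v\|^2}\le25(\beta-1)\le\eta_0^2 .
\]
By Lemma \ref{lem-var} and \eqref{trap},
\[
\|v\|^2\le4\beta\|\nabla v\|^2,\qquad
|P(u)|^2\le4\beta m\|\nabla v\|^2\frac{|\K|}{\|v\|^2}.
\]
Consequently,
\[
|\dot y|^2\le\frac{100\beta}{\|v\|^2}|\K|,\qquad
|\dot y||P(u)|\le\frac{10\sqrt{\beta m}}{\|v\|}|\K| .
\]
By Lemma \ref{lem-cpt}, $\|v\|$ exceeds any given absolute constant once
$\alpha_0$ is small. This last restriction on $\alpha_0$ proves
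\eqref{ydot}.

Choose $\nu_0\in(0,\eta_0]$ with $C_1m\nu_0^2\le\delta/4$. For
$|\dot R|\le\nu_0$ we then have $\Q\le|\K|/2$. So \eqref{vir1} and
\eqref{trap} give
\[
Y'\ge\delta h+c_0\D-CR^{-2}(1+\|v\|^2).
\]
Together with \eqref{vir2}, this is \eqref{V} with $C_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-blow}]
(i) Suppose that $T_{\max}=\infty$. Lemma \ref{lem-well} and Proposition
\ref{prop-shrink} give $Y_0\le0$ on $[0,\infty)$. However, \eqref{V0} with
$C_0=0$ gives $Y_0'\ge c_1/2$, a contradiction.

(ii) In this case $\K>0$ at all times, so $\|v_t\|^2\le E$. By \eqref{logZ},
the norm stays bounded on bounded time intervals. Hence $T_{\max}=\infty$,
and Theorem \ref{thm-bdd} applies.

For negative times we consider the solution $(\bar u(-t),v(-t))$, whose data
satisfy the same assumptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inst}]
We use the data from \cite[Lemma 5.1]{HKT},
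\[
\vec u_0=\big(\lambda^2\varphi(\lambda\,\cdot),\
\theta\lambda^2\psi(\lambda\,\cdot),\ 0\big),
\]
which are radial and have mass $m$. Since $\K(\varphi,\psi)=0$ and
$N(\varphi,\psi)=\|\nabla\psi\|^2+\|\psi\|^2$, we have, as $\theta\to1$,
\begin{align*}
\K(u_0,v_0)&=-2\lambda^2(\theta-1)\|\psi\|^2+O((\theta-1)^2),\\
E-\E^{\K}(m)&=-2(\lambda^2-1)(\theta-1)\|\psi\|^2+O((\theta-1)^2).
\end{align*}
Take first $\lambda>1$ close to $1$, and then $\theta>1$ close to $1$. Both
quantities are negative, and $\vec u_0$ is as close to $(\varphi,\psi,0)$ as
we wish. Theorem \ref{thm-blow} (i) now applies.
\end{proof}

\appendix
\section{Compactness near the critical mass}\label{sec-app}
We use the theorem of Krieger, Lenzmann and Rapha\"el
\cite[Theorem 3]{KLR} that $-\Delta Q+Q=(|x|^{-2}*Q^2)Q$ has exactly one
positive radial solution in $H^1(\R^4)$.

\begin{proof}[Proof of Lemma \ref{lem-cpt}]
Let $(u_n,v_n)$ satisfy the hypotheses with $\alpha=\alpha_n\to0$. Such
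sequences exist by the definition of $m_*$. By the $L^2$-invariant scaling,
we may assume $\lambda_n=1$. It suffices to show that, up to a subsequence
and translations, $(|u_n|,v_n)$ converges in $L^2\times\dot H^1$ to one fixed
pair $(\Phi,\Psi)$ with the stated properties, and that $\|v_n\|\to\infty$.

By \eqref{gn2} and the hypotheses, $\|\nabla v_n\|\to1$,
$\K(u_n,v_n)\to0$ and $2N(u_n,v_n)\ge1$. By \eqref{gn3}, $u_n$ is bounded in
$H^1$. We replace $u_n$ by $|u_n|$, after which
$\limsup\K(u_n,v_n)\le0$. Since
$N(u_n,v_n)\le C\|u_n\|_{L^{8/3}}^2$, the sequence $u_n$ does not tend to
zero in $L^{8/3}$. By \cite[Lemma I.1]{Lio}, after translation and
extraction,
\[
u_n\rightharpoonup u\ne0\ \mbox{ in $H^1$},\qquad
v_n\rightharpoonup v\ \mbox{ in $\dot H^1$},
\]
with convergence almost everywhere.

Put $r_n=u_n-u$ and $s_n=v_n-v$. Then $ur_n\to0$ and
$r_n^2\rightharpoonup0$ in $L^{4/3}$, while $s_n\rightharpoonup0$ in $L^4$.
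Hence
\[
\K(u_n,v_n)=\K(u,v)+\K(r_n,s_n)+o(1),\qquad
\limsup\|r_n\|^2\le m_*-\|u\|^2<m_* .
\]
By \eqref{gn}, any pair $(f,g)$ satisfies
\[
\K(f,g)\ge\big(1-m_*^{-1/2}\|f\|\big)
\big(\|\nabla f\|^2+\|\nabla g\|^2\big).
\]
It follows that $\|\nabla r_n\|+\|\nabla s_n\|\to0$ and $\K(u,v)=0$. This
forces $\|u\|^2=m_*$, and so $\|r_n\|\to0$.

Now $\|\nabla v\|=1$ and $\|\nabla u\|^2+1=2N(u,v)\le2\|\nabla u\|$. Thus
$\|\nabla u\|=N(u,v)=1$, and $(u,v)$ is an extremal of \eqref{gn}. The
Euler-Lagrange equations are
\[
-\Delta u+m_*^{-1}u=2uv,\qquad-\Delta v=u^2 .
\]
In particular, $u$ and $v=(-\Delta)^{-1}u^2$ are smooth and positive.

Let $u^*$ be the symmetric decreasing rearrangement of $u$. Applying
\eqref{gn} to $u^*$ and $(-\Delta)^{-1}(u^*)^2$, and using
$\|\nabla u^*\|\le1$, we get
\[
\int(u^*)^2(-\Delta)^{-1}(u^*)^2\le1=\int u^2(-\Delta)^{-1}u^2 .
\]
So equality holds in Riesz's rearrangement inequality with the strictly
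decreasing kernel $|x|^{-2}$. By \cite[Theorem 3.9]{LL}, $u$ is a translate
of $u^*$. After rescaling, the uniqueness theorem quoted above shows that
$\Phi:=u^*$ does not depend on the sequence.

Finally, $\Psi:=(-\Delta)^{-1}\Phi^2$ is at least $c|x|^{-2}$ for large
$|x|$. Hence $\Psi\notin L^2$, and Fatou's lemma gives $\|v_n\|\to\infty$.
\end{proof}

\end{document}
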